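\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ai}{A_{\mathrm{inf}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\vol}{\mathrm{vol}}
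\newcommand{\eps}{\epsilon}
\newcommand{\Hb}{\overline{H}{}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{question}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheoremstyle{para}{11pt}{3pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{~#3.}}
\theoremstyle{para}
\newtheorem{pp}[subsection]{}
\numberwithin{equation}{subsection}

\begin{document}

\title{The de Rham lattice of a semistable model in the presence of torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a proper, smooth variety over a $p$-adic field $K$, the Galois module $H^i_\et$ determines a lattice in $H^i_\dR$. \v{C}esnavi\v{c}ius and Koshikawa identified this lattice with the logarithmic de Rham cohomology of a semistable model when the latter is torsion free in degrees $i$ and $i+1$, and they left open whether the two always agree modulo torsion. We prove that they do if $ei<p-1$, where $e$ is the absolute ramification index, and that in general they differ by at most an explicit factor that depends only on $K$ and $i$. For good reduction this factor is $i!\,((\zeta_p-1)\mathfrak{d}_K)^i$, where $\mathfrak{d}_K$ is the different, and we show that it is attained over cyclotomic fields for every $p$ and every $i$. We also show that the range $ei<p-1$ is exact whenever $e$ divides $p-1$ or $e\ge p-1$, in particular, in the unramified case.
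\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{pp}[Two lattices in de Rham cohomology]\label{two}
Let $K$ be a complete, discretely valued field of mixed characteristic $(0,p)$ whose residue field $k$ is perfect, and let $\cX$ be a proper, semistable formal $\cO_K$-scheme with generic fiber $X$. The vector space $H^i_\dR(X/K)$ contains two natural $\cO_K$-lattices. One comes from the model:
\[
\Hb^i_\dR(\cX):=H^i_{\log\dR}(\cX/\cO_K)/\tors.
\]
The other, $L^i_\dR(X)$, is manufactured from the Galois module $H^i_\et(X_{\overline K},\bZ_p)$ by means of Breuil--Kisin--Fargues modules (see \S\ref{L-def}). The main theorem of \v{C}esnavi\v{c}ius and Koshikawa \cite[8.7]{CK} says that the two are equal if $H^i_{\log\dR}(\cX/\cO_K)$ and $H^{i+1}_{\log\dR}(\cX/\cO_K)$ are free. The beginning of \cite[\S8]{CK} leaves the following question open.
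\begin{itemize}
\item Is $\Hb^i_\dR(\cX)=L^i_\dR(X)$ without the freeness assumption?
\end{itemize}
We show that the answer is positive in a range of degrees and negative in general, and we find out how far apart the two lattices can be. To measure this, we normalize the valuation by $v(p)=1$ and set
\[
\delta^i(\cX):=\min\{v(a)\ |\ a\in\cO_K,\ \ a\,\Hb^i_\dR(\cX)\subset L^i_\dR(X),\ \ a\,L^i_\dR(X)\subset \Hb^i_\dR(\cX)\}.
\]
\end{pp}

\begin{pp}[The comparison without freeness]
Let $e$ and $\mathfrak d_K$ be the ramification index and the different of $K$ over $K_0:=W(k)[\frac1p]$, and set
\[
\alpha:=v(\mathfrak d_K)+\tfrac1{p-1}.
\]
With no assumption on torsion, we prove in Theorems \ref{small} and \ref{bound} that
\begin{align}
\delta^i(\cX)&=0 &&\text{if } ei<p-1, \label{ann-1}\\
\delta^i(\cX)&\le\lceil v(i!)+i\alpha\rceil &&\text{if $\cX$ is smooth},\label{ann-2}\\
\delta^i(\cX)&\le\lceil v(i!)+i\alpha\rceil+\tfrac ie &&\text{in all cases},\label{ann-3}
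\end{align}
where $\lceil\,\cdot\,\rceil$ means rounding up to $\frac1e\bZ$. Thus the Galois representation always determines the geometric lattice up to an error that is independent of $\cX$.
\end{pp}

\begin{pp}[Optimality]
Suppose that $k$ is algebraically closed. For $K=K_0(\mu_{p^r})$ with $r\ge1$, one has $\alpha=r$, and we prove in Corollary \ref{exact} that \eqref{ann-2} is sharp for every $p$, $r$, and $i$:
\begin{equation}\label{ann-4}
\max\{\delta^i(\cX)\ |\ \cX \text{ proper and smooth over }\cO_K\}=v(i!\,p^{ri}).
\end{equation}
The maximum is attained by a projective scheme. For the range in \eqref{ann-1}, we prove in Theorem \ref{range} that if $e\mid p-1$ or $e\ge p-1$, then
\begin{equation}\label{ann-5}
\Hb^i_\dR(\cX)=L^i_\dR(X)\ \text{ for all proper, semistable }\cX\quad\Longleftrightarrow\quad ei<p-1.
\end{equation}
For instance, over $W(k)$ the question of \S\ref{two} has a positive answer exactly for $i\le p-2$. The failure cannot be repaired by a different recipe for $L^i_\dR$: in general, no functor of the Galois module gives $\Hb^i_\dR(\cX)$ (Remark \ref{no-functor}).

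These results leave three gaps. If $e<p-1$ does not divide $p-1$, then our counterexamples begin only in degree $(p-1)/\gcd(e,p-1)$. We do not know to what extent the term $i/e$ in \eqref{ann-3} is needed. Finally, when $ei=p-1$, our counterexample is smooth and projective if $i$ is odd, but it is only a semistable formal scheme if $i$ is even.
\end{pp}

\begin{pp}[Earlier work and the method]
The difference between the two lattices is caused by $u$-torsion in Breuil--Kisin cohomology and in its dual. For smooth $\cX$, this torsion was studied by Min \cite{Min}, Li--Liu \cite{LL}, and Gabber--Li \cite{GL}. The smooth case of \eqref{ann-1} can be deduced from the vanishing theorem of \cite{LL}, and the boundedness results of \cite{GL} imply that $\delta^i(\cX)$ is bounded in terms of $e$ and $i$ for smooth $\cX$. A different pair of lattices, the Hyodo--Kato and the de Rham ones, is compared in \cite{BS}.

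In \S\ref{sec-small}, we use the idea of \cite{Min} and \cite{GL} that the obstruction is almost killed by a power of $\mu$, together with Koshikawa's Breuil--Kisin descent \cite{Kos}. The constant $i!$ and the different appear in \S\ref{sec-bound}, where we compute the leading term of $\mu^i$ in a ring of periods relative to $\cO_K$. Such rings go back to Kato \cite{Kat} and Faltings \cite{Fal}, and the number $\alpha$ to Fontaine \cite{Fon}.

Most of the work goes into the examples. In degree $1$, they are those of Raynaud \cite{Ray} and Bhatt--Morrow--Scholze \cite[\S2]{BMS}, see also \cite{LL}: one divides an abelian scheme by a group of translations that degenerates in the special fiber. Products of these account for the factor $p^{ri}$ in \eqref{ann-4}. For the factor $i!$, we construct in \S\ref{sec-constant} an invariant class on a torus with a finite group action whose obstruction to being equivariant has order $i!$. Nonzero obstructions of this kind were found by Totaro \cite{Tot}, Langer--L\"uck \cite{LaLu}, and Petrov \cite{Pet}. For $e<p-1$, translations of order $p$ cannot degenerate, so in \S\ref{sec-range} we instead use a subvariety of an abelian scheme that passes through ramified fixed points of an automorphism of order $p$.
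\end{pp}

\begin{pp}[The setup]
As in \cite[8.7]{CK}, a $p$-adic formal $\cO_K$-scheme is \emph{semistable} if \'etale locally it is \'etale over some $\Spf(\cO_K\{t_0,\dots,t_d\}/(t_0\cdots t_s-a))$ with $a\ne 0$ a nonunit of $\cO_K$. It carries its standard log structure. We identify projective $\cO_K$-schemes with their completions.

We set $C:=\widehat{\overline K}$, $G:=\mathrm{Gal}(\overline K/K)$, and $\Ai:=W(\cO_C^\flat)$, and we let $\fm^\flat\subset\cO_C^\flat$ be the maximal ideal. We fix a generator $\eps$ of $\bZ_p(1)$ and set $\mu:=[\eps]-1$, so that $\xi:=\mu/\varphi^{-1}(\mu)$ generates the kernel of $\theta\colon\Ai\to\cO_C$. We fix a uniformizer $\pi\in\cO_K$ with Eisenstein polynomial $F(u)\in W(k)[u]$ and a system $\pi^\flat\in\cO_C^\flat$ of its $p$-power roots, and we set $\varpi:=[\pi^\flat]$. Then $F(\varpi)$ also generates $\ker\theta$. We view $\Ai$ as an algebra over $\fS:=W(k)[\![u]\!]$ by $u\mapsto\varpi^p$ and the Frobenius of $W(k)$; it is flat over $\fS$ by \cite[4.30]{BMS}. The \emph{weights} of a de Rham representation are the jumps of its Hodge filtration, so $\bQ_p(-1)$ has weight $1$.
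\end{pp}

\begin{pp}[The lattice $L(T)$]\label{L-def}
Let $T$ be a $G$-stable lattice in a de Rham representation. By Fargues' theorem \cite[4.28]{BMS}, there is a unique finite free Breuil--Kisin--Fargues module
\[
M(T)\subset T\otimes_{\bZ_p}\Ai[\tfrac1\mu]
\]
with \'etale realization $T$ and with $M(T)\otimes B_\dR^+=D_\dR(T)\otimes_KB_\dR^+$. The quotient $M(T)/\xi$ is an $\cO_C$-lattice in $D_\dR(T)\otimes_KC$. Following \cite[8.5 and 8.6]{CK}, we set
\[
L(T):=(M(T)/\xi)\cap D_\dR(T)\qquad\text{and}\qquad L^i_\dR(X):=L(H^i_\et(X_C,\bZ_p)/\tors).
\]
The lattice $L(T)$ is functorial in $T$. Since $M(\bZ_p(-i))=\mu^i\Ai\otimes\bZ_p(-i)$, the lattice $L(\bZ_p(-i))$ is generated by $\eta_i:=(\log[\eps])^i\otimes\eps^{\otimes-i}$.
\end{pp}

\section{The equality of the lattices when $ei<p-1$}\label{sec-small}

In this section, we show that $M(T)$ is the double dual of $\Ai$-cohomology and that it splits off from the cohomology complex up to $\mu^i$ (Proposition \ref{kill}). When $ei<p-1$, the descent to $\fS$ then forces an actual splitting (Theorem \ref{small}).

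\begin{pp}[The input from $\Ai$-cohomology]\label{input}
In \S\S\ref{sec-small}--\ref{sec-bound}, we fix a proper, semistable $\cX$ and an $i\ge0$, and we set
\begin{gather*}
\fX:=\cX\widehat\otimes_{\cO_K}\cO_C,\qquad P:=R\Gamma(\fX_\et,L\eta_{(\mu)}R\nu_*\mathbb A_{\inf}),\qquad N:=H^i(P),\\
T:=H^i_\et(X_C,\bZ_p)/\tors,\qquad M:=M(T),\qquad H:=\Hb^i_\dR(\cX),\qquad \Xi:=H^i_\dR(X/K)\otimes_KB_\dR^+,
\end{gather*}
where $\nu$ is the projection from the pro\'etale site of $X_C$. We use the following known facts.
\begin{enumerate}[label=(\arabic*)]
\item\label{in-et} (\cite[\S2, 4.20, 7.4]{CK}.) The complex $P$ is perfect and $N$ is a Breuil--Kisin--Fargues module. The natural maps
\[
P\xrightarrow{\ c_1\ } R\Gamma_{\mathrm{pro\acute et}}(X_C,\mathbb A_{\inf})\xleftarrow{\ c_2\ }R\Gamma_\et(X_C,\bZ_p)\otimes^{\mathbb L}_{\bZ_p}\Ai
\]
become isomorphisms after inverting $\mu$, and each $[\beta]$ with $\beta\in\fm^\flat$ kills the cohomology of the cone of $c_2$.
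\item\label{in-cris} (\cite[4.18, 5.41, 5.43, proof of 9.5]{CK}.) There are $G$-equivariant isomorphisms
\[
P\otimes^{\mathbb L}_{\Ai}A_\cris\cong R\Gamma_{\log\cris}(\fX_{\cO_C/p}/A_\cris),\qquad P\otimes^{\mathbb L}_{\Ai,\,\theta}\cO_C\cong R\Gamma_{\log\dR}(\cX/\cO_K)\otimes_{\cO_K}\cO_C,
\]
and the first one lifts the second.
\item\label{in-dR} (\cite[6.6, 6.8]{CK}.) The isomorphism $N\otimes B_\dR\cong T\otimes B_\dR$ given by \ref{in-et}, followed by the de Rham comparison, identifies $N\otimes B_\dR^+$ with $\Xi$. This identification is $G$-equivariant and, modulo $\xi$, it is induced by the second isomorphism in \ref{in-cris}.
\item\label{in-BK} (\cite[1.5, 1.6]{Kos}.) The logarithmic prismatic cohomology of $\cX$ over $\fS$ is a perfect complex $\fP$ with $\fP\otimes_\fS\Ai\cong P$.
\end{enumerate}
We write $(-)^\vee$ for the dual of a module over the ring in question.
\end{pp}

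\begin{lemma}\label{bidual}
The module $N^{\vee\vee}$ is finite free, and \S\ref{input}\,\ref{in-et} identifies it with $M$.
\end{lemma}

\begin{proof}
We have $N\cong\fN\otimes_\fS\Ai$ with $\fN:=H^i(\fP)$, and duals commute with this flat base change. Since $\fS$ is regular of dimension $2$, the module $\fN^{\vee\vee}$ is free and the cokernel of $\fN\to\fN^{\vee\vee}$ has finite length. The kernel is the torsion submodule, which is killed by a power of $p$ because $N[\frac1p]$ is free. Thus $N^{\vee\vee}$ is finite free, agrees with $N$ after inverting $p$, and agrees with $N/\tors$ after inverting $\mu$. With the Frobenius that it inherits from $N$, it is a Breuil--Kisin--Fargues module with \'etale realization $T$. By \S\ref{input}\,\ref{in-dR}, its $B_\dR^+$-lattice is $\Xi$, so it is $M$.
\end{proof}

Let $N_1\subset M$ be the image of $N$. Let $N_2\subset M^\vee=N^\vee$ consist of the functionals that are induced by morphisms $P\to\Ai[-i]$.

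\begin{prop}\label{kill}
For every $\beta\in\fm^\flat$, the element $[\beta]\mu^i$ kills $M/N_1$ and $M^\vee/N_2$.
\end{prop}

\begin{proof}
Set $T_A:=T\otimes\Ai$. By \cite[6.9]{BMS}, multiplication by $\mu^i$ on $\tau^{\le i}R\nu_*\mathbb A_{\inf}$ factors through the natural map from $\tau^{\le i}L\eta_{(\mu)}R\nu_*\mathbb A_{\inf}$. Hence $\mu^i$ kills the cokernel of $H^i(c_1)$, so that
\begin{equation}\label{inc-1}
\mu^iT_A\subset N_1\subset M.
\end{equation}
Since $P$ is perfect and $[\beta]$ is an arbitrarily high power of an element of $[\fm^\flat]$, it kills $\Hom(P,\mathrm{Cone}(c_2))$. Thus $[\beta]c_1=c_2\psi$ for some morphism $\psi$. Each $\ell\in T^\vee$ is induced by a morphism $R\Gamma_\et(X_C,\bZ_p)\to\bZ_p[-i]$. By composing the $\Ai$-linear extension of this morphism with $\psi$, we see that $[\beta]\ell\in N_2$, so that
\begin{equation}\label{inc-2}
[\beta]T_A^\vee\subset N_2\subset M^\vee.
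\end{equation}
Dualizing the outer inclusions gives $\mu^iM^\vee\subset T_A^\vee$ and $[\beta]M\subset T_A$. We substitute these into \eqref{inc-2} and \eqref{inc-1}, respectively.
\end{proof}

\begin{thm}\label{small}
If $\cX$ is proper and semistable and $ei<p-1$, then $M[-i]$ is a direct summand of $P$ and
\[
\Hb^i_\dR(\cX)=L^i_\dR(X)\qquad\text{inside}\qquad H^i_\dR(X/K).
\]
\end{thm}

\begin{proof}
The modules $M/N_1$ and $M^\vee/N_2$ are the base changes to $\Ai$ of the cokernels of $\fN\to\fN^{\vee\vee}$ and $\Hom(\fP,\fS[-i])\to\fN^\vee$. If one of these finite $\fS$-modules is nonzero, then it surjects onto $k$, so its base change surjects onto $\cO_C^\flat/(\pi^\flat)^p$. The valuation of $\eps-1\in\cO_C^\flat$ is $\frac p{p-1}$, so Proposition \ref{kill} then gives
\[
v(\beta)+\tfrac{ip}{p-1}\ge\tfrac pe\qquad\text{for all }\beta\in\fm^\flat,
\]
contrary to $ei<p-1$. Hence $N_1=M$ and $N_2=M^\vee$. By lifting a basis of $M$ and its dual basis, we get morphisms $M[-i]\to P\to M[-i]$ whose composite is the identity. Consequently, $M/\xi$ is a free direct summand of full rank in $H^i_{\log\dR}(\cX/\cO_K)\otimes\cO_C$. By \S\ref{input}\,\ref{in-dR}, this means that $M/\xi=H\otimes\cO_C$ inside $\Xi/\xi$, and we intersect with $H^i_\dR(X/K)$.
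\end{proof}

\section{The bound in arbitrary ramification}\label{sec-bound}

Since $\theta(\mu)=0$, Proposition \ref{kill} says nothing modulo $\xi$. We therefore work modulo $\xi^{i+1}$ and read off the leading coefficient. For this, we need a ring over which $P$ descends to $\cO_K$ and whose graded pieces are known exactly.

\begin{pp}[The rings $D_m$]
We treat two cases in parallel. In $B_\dR^+$, we set
\[
z:=\varpi-\pi\quad\text{in the case when $\cX$ is smooth},\qquad z:=\varpi/\pi-1\quad\text{in the general case}.
\]
Since $F(\varpi)\equiv F'(\pi)(\varpi-\pi)\bmod\xi^2$, the element $z$ generates $\xi B_\dR^+$. Moreover, $\mu=\xi\varphi^{-1}(\mu)$, the element $\theta(\varphi^{-1}(\mu))=\zeta_p-1$ has valuation $\frac1{p-1}$, and $F'(\pi)$ generates $\mathfrak d_K$. Thus
\begin{equation}\label{val}
v(\theta(\mu/z))=\alpha\quad\text{in the smooth case},\qquad v(\theta(\mu/z))=\alpha+\tfrac1e\quad\text{in the general case}.
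\end{equation}
For $m\ge1$, we consider the subring
\[
D_m:=\sum_{l\ge0}\Ai\cdot\frac{z^l}{l!}\ \subset\ B_\dR^+/\xi^m.
\]
\end{pp}

\begin{lemma}\label{D}
The ring $D_m$ is $G$-stable and contains the images of $\cO_K$ and $A_\cris$. For $j\ge0$,
\begin{equation}\label{fil}
D_m\cap\xi^j(B_\dR^+/\xi^m)=\sum_{l\ge j}\Ai\cdot\frac{z^l}{l!}.
\end{equation}
In particular, $D_m$ is a $p$-adically complete, $p$-torsion free divided power thickening of $\cO_C$.
\end{lemma}

\begin{proof}
We compute in $B_\dR^+/\xi^m$, where $z$ is nilpotent. We have $\pi=\varpi-z$ or $\pi=\varpi(1+z)^{-1}$, so $\cO_K\subset\Ai[z]$. Therefore $F(\varpi)=F(\varpi)-F(\pi)\in z\Ai[z]$, and hence also $\xi\in z\Ai[z]$. This gives the claim about $A_\cris$. For $g\in G$, we have $g\varpi=[\eps]^c\varpi$ with $c\in\bZ_p$, and $[\eps]^c-1\in\xi\Ai$. Thus $gz\in z\Ai[z]$, and $D_m$ is $G$-stable.

We prove \eqref{fil} by induction on $j\le m$. If $j<m$ and $\sum_{l\ge j}a_lz^l/l!$ is divisible by $\xi^{j+1}$, then $\theta(a_j)=0$. Then $a_j\in z\Ai[z]$, so $a_jz^j/j!\in\sum_{l>j}\Ai z^l/l!$, as needed. By \eqref{fil}, the ring $D_m$ is a successive extension of $m$ copies of $\cO_C$, and the kernel of $D_m\to\cO_C$ is stable under divided powers.
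\end{proof}

\begin{prop}\label{periods}
The image of $N_1$ in $\Xi/\xi^m$ lies in $H\otimes_{\cO_K}D_m$, and the image of $N_2$ in $\Xi^\vee/\xi^m$ lies in $H^\vee\otimes_{\cO_K}D_m$.
\end{prop}

\begin{proof}
We give $D_m$ the log structure pulled back from $A_\cris$, that is, the one associated to $\cO_C^\flat\setminus\{0\}\to D_m$, $x\mapsto[x]$. In the general case, its section $\pi^\flat\cdot(1+z)^{-1}$ is $G$-invariant, maps to $\pi\in D_m$, and lifts the section $\pi$ of the log structure of $\cO_C$. It therefore defines a $G$-invariant morphism of log formal schemes $\Spf(D_m)\to\Spf(\cO_K)$, along which we form $\cX_{D_m}$. In the smooth case, we form $\cX_{D_m}$ without log structures and then give it the log structure pulled back from $D_m$.

In both cases, $\cX_{D_m}$ is a $G$-equivariant, flat, log smooth lift of $\fX_{\cO_C/p}$. Its logarithmic de Rham complex therefore computes $R\Gamma_{\log\cris}(\fX_{\cO_C/p}/D_m)$, see \cite[(1.8.1)]{Bei} and compare with \cite[5.12, 5.13]{CK}. Thus \S\ref{input}\,\ref{in-cris} and functoriality along $A_\cris\to D_m$ give $G$-equivariant morphisms
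\[
\gamma_m\colon P\otimes^{\mathbb L}_{\Ai}D_m\longrightarrow R\Gamma_{\log\dR}(\cX/\cO_K)\otimes_{\cO_K}D_m,
\]
compatibly in $m$. Each $\gamma_m$ lifts the isomorphism $\gamma_1$ along a nilpotent thickening, so it is an isomorphism.

On passing to cohomology, inverting $p$, and letting $m$ grow, we obtain a $G$-equivariant, $B_\dR^+$-linear map $\Xi=N\otimes B_\dR^+\to\Xi$. By \S\ref{input}\,\ref{in-dR}, it is the identity modulo $\xi$. It also preserves $\Xi^G=H^i_\dR(X/K)$, so it is the identity. The claim about $N_1$ follows because $D_m$ is $\cO_K$-flat. For $N_2$, note that a morphism $P\to\Ai[-i]$ gives, by means of $\gamma_m^{-1}$, a linear map $H^i_{\log\dR}(\cX/\cO_K)\otimes D_m\to D_m$. Hence the functional that it induces on $\Xi/\xi^m$ carries $H$ into $D_m$.
\end{proof}

\begin{thm}\label{bound}
Let $\cX$ be proper and semistable, and let $a\in\cO_K$ satisfy $v(a)\ge v(i!)+i\alpha+\frac ie$. Then
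\[
a\,\Hb^i_\dR(\cX)\subset L^i_\dR(X)\qquad\text{and}\qquad a\,L^i_\dR(X)\subset\Hb^i_\dR(\cX).
\]
If $\cX$ is smooth, then the same holds as soon as $v(a)\ge v(i!)+i\alpha$.
\end{thm}

\begin{proof}
Set $c:=i!\,\theta(\mu/z)^i$. By \eqref{val}, the assumption in either case is that $v(a)\ge v(c)$. Let $x\in M$, let $x_1,x_2,\ldots\in B_\dR^+$ be its coordinates in a basis of $H$, and let $\beta\in\fm^\flat$. By Propositions \ref{kill} and \ref{periods}, each $[\beta]\mu^ix_s$ lies in $D_{i+1}$ modulo $\xi^{i+1}$. It is also divisible by $\xi^i$, so \eqref{fil} shows that it lies in $\Ai\cdot z^i/i!$ modulo $\xi^{i+1}$. In other words,
\[
\theta([\beta])\cdot c\cdot\theta(x_s)\in\cO_C.
\]
The valuation of $\beta$ may be arbitrarily small, so $c\cdot(M/\xi)\subset H\otimes\cO_C$. The same argument with $M^\vee$, $N_2$, and $H^\vee$ gives $c\cdot(M/\xi)^\vee\subset H^\vee\otimes\cO_C$, that is, $c\cdot(H\otimes\cO_C)\subset M/\xi$. We replace $c$ by $a$ in both inclusions and intersect with $H^i_\dR(X/K)$.
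\end{proof}

\section{The optimality of the constant}\label{sec-constant}

From now on, $k$ is algebraically closed. Our examples exploit the following asymmetry: a closed differential form that is invariant under a finite group always descends to a free quotient, whereas an invariant \'etale cohomology class need not. Lemma \ref{test} turns this into a lower bound for $\delta^i$, and Lemma \ref{alt} supplies the group action that gives the exact bound in Theorem \ref{sharp}.

\begin{pp}[The Godeaux--Serre construction]\label{GS}
Let a finite group $\Gamma$ act on a smooth, projective $\cO_K$-scheme $\cW$. We write $H^i_\Gamma(\cW_C,-)$ for equivariant \'etale cohomology, so that $H^i_\Gamma(\cW_C,\bQ_p)=H^i(\cW_C,\bQ_p)^\Gamma$. There is a smooth complete intersection $S$ over $\cO_K$ of relative dimension $>i$ on which $\Gamma$ acts freely through a linear representation (see \cite{Ser}, and \cite{Ray} or \cite[\S2]{BMS} for mixed characteristic). We set
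\[
\cW_\Gamma:=(\cW\times S)/\Gamma,\qquad\text{and a point of $S(\cO_K)$ gives}\qquad j\colon\cW\to\cW_\Gamma.
\]
The scheme $\cW_\Gamma$ is smooth and projective. By \'etale descent, every $\Gamma$-invariant closed form on $\cW$ is the pullback of a closed form on $\cW_\Gamma$.

By the weak Lefschetz theorem, the punctured affine cone $S^\circ_C$ over $S_C$ has no $\bZ_p$-cohomology in degrees $1,\dots,i$. Hence pullback to $(\cW\times S^\circ)/\Gamma$ gives a map
\[
\kappa\colon H^i((\cW_\Gamma)_C,\bZ_p)\to H^i_\Gamma(\cW_C,\bZ_p)
\]
that is natural in $\cW$ and through which $j^*$ factors.
\end{pp}

\begin{pp}[Invariant classes and their forms]\label{E}
For a de Rham representation $V$, an $x\in V(i)^G$ is the same as an equivariant map $\bQ_p(-i)\to V$. We let $x_\dR\in\mathrm{Fil}^iD_\dR(V)$ be the image of $\eta_i$ (see \S\ref{L-def}). On cohomology, $x\mapsto x_\dR$ commutes with pullbacks and cup products.

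We fix the canonical lift $E$ to $W(k)$ of an ordinary elliptic curve over $k$, view it over $\cO_K$, and fix an isomorphism $E[p^\infty]\cong\mu_{p^\infty}\times\bQ_p/\bZ_p$. The two projections of $T_pE=\bZ_p(1)\oplus\bZ_p$ are classes
\[
\tau\in H^1(E_C,\bZ_p(1))^G\qquad\text{and}\qquad\tau'\in H^1(E_C,\bZ_p)^G.
\]
We have $\tau_\dR\in L^1_\dR(E_K)=H^1_\dR(E/\cO_K)$ by \cite[8.7]{CK}, so $\tau_\dR$ is an invariant differential on $E$ over $\cO_K$.
\end{pp}

\begin{lemma}\label{test}
Let $j\colon\cW\to\cX$ be a morphism from a smooth, projective $\cO_K$-scheme to a proper, semistable formal one. Let $x\in H^i(\cW_C,\bQ_p(i))^G$, and let $\lambda\colon H^i(\cW_C,\bQ_p)\to\bQ_p(-i)$ be $G$-equivariant. Suppose that
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{t1} $\lambda\circ j^*$ maps $H^i(X_C,\bZ_p)$ into $\bZ_p(-i)$, and
\item\label{t2} $x_\dR$ is the class of the pullback of a closed $i$-form on $\cX$.
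\end{enumerate}
Then $\delta^i(\cX)\ge-v(\lambda(x))$.
\end{lemma}

\begin{proof}
By \ref{t1} and functoriality, $D_\dR(\lambda\circ j^*)$ maps $L^i_\dR(X)$ into $\cO_K\eta_i$. By \ref{t2}, it maps some element of $\Hb^i_\dR(\cX)$ to $\lambda(x)\eta_i$.
\end{proof}

We let $e_1,\dots,e_i$ be the standard basis of $\bZ^i$.

\begin{lemma}\label{alt}
For each $i\ge1$, there are a power $d$ of $p$, a finite free $\bZ$-module $\Lambda$ with an action of $\Gamma:=(\bZ/d\bZ)^i$, a $1$-cocycle $a\colon\bZ^i\to\Lambda$, and a $\Gamma$-invariant alternating multilinear form $f\colon\Lambda^i\to\bZ_p$ such that
\[
f(a(de_1),\dots,a(de_i))=d^i/i!.
\]
\end{lemma}

\begin{proof}
Set $\Pi:=\bZ_p^i$. For an abelian group $R$, let $\mathcal A^s(R)$ be the discrete $\Pi$-module of locally constant functions $\Pi^{s+1}\to R$ that are antisymmetric and vanish whenever two arguments are equal. These form a subcomplex of the standard homogeneous resolution of $R$. This subcomplex is itself a resolution of $R$: it is contracted by inserting $0$ as the first argument.

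We claim that it computes $H^*(\Pi,R)$. Let $\Omega$ be the space of $(s+1)$-tuples of distinct points of $\Pi$ modulo translation. Since $\Pi$ is torsion free, the symmetric group acts freely on $\Omega$. The space $\Omega$ is a countable union of compact open subsets that are stable under this action, so it has an open and closed fundamental domain $\Omega_0$. The support of an element of $\mathcal A^s(R)$ is compact and avoids the diagonals. Hence $\mathcal A^s(R)$ is the module of compactly supported, locally constant functions $\Pi\times\Omega_0\to R$. Such a module is induced, which proves the claim. This description also shows that $\mathcal A^s(R)^\Pi$ is exact in $R$.

The oriented volume
\[
\vol(x_0,\dots,x_i):=\tfrac1{i!}\det(x_1-x_0,\dots,x_i-x_0)
\]
defines a cocycle in $\mathcal A^i(\bQ_p/\bZ_p)^\Pi$. The group $H^i(\Pi,\bQ_p/\bZ_p)$ is identified with $\bQ_p/\bZ_p$ by evaluation on the standard triangulation of the unit cube. The cube has volume $1$, so the class of $\vol$ vanishes. Therefore, there is a $g\in\mathcal A^{i-1}(\bQ_p)^\Pi$ such that $\vol-\partial g$ takes values in $\bZ_p$. We choose $d$ so that $g$ factors through $\Gamma^i$, and we extend $g$ to an invariant alternating multilinear form on the group ring $\bZ[\Gamma]$.

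Let $\Gamma$ act on $\bZ^i\oplus\bZ[\Gamma]$ trivially on the first summand and by translations on the second. The map
\[
a\colon\bZ^i\to\bZ^i\oplus\bZ[\Gamma],\qquad a(x):=(x,\,[x]-[0])
\]
is a cocycle, so its values generate a $\Gamma$-stable subgroup $\Lambda$. On $\Lambda$, we set $f:=\frac1{i!}\mathrm{pr}_1^*\det-\mathrm{pr}_2^*\,g$. Expanding $g([x_1]-[0],\dots,[x_i]-[0])$ gives
\[
f(a(x_1),\dots,a(x_i))=(\vol-\partial g)(0,x_1,\dots,x_i)\in\bZ_p,
\]
so $f$ is $\bZ_p$-valued. Since $a(de_s)=(de_s,0)$, it has the required value.
\end{proof}

\begin{thm}\label{sharp}
Suppose that $k$ is algebraically closed and that $\mu_{p^r}\subset K$ for some $r\ge0$. For every $i\ge1$, there is a smooth, projective $\cO_K$-scheme $\cX$ with
\[
\delta^i(\cX)\ge v(i!)+ri.
\]
\end{thm}

\begin{proof}
Take $d$, $\Gamma$, $\Lambda$, $a$, and $f$ from Lemma \ref{alt}, and set $A:=E\otimes_\bZ\Lambda$. The finite group
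\[
\Gamma':=(\mu_{p^r}(\cO_K)\otimes\Lambda)\rtimes\Gamma
\]
acts on $A$, with the first factor acting by translations. We will apply Lemma \ref{test} to $j\colon A\to\cX:=A_{\Gamma'}$.

We regard $H^i(A_C,\bQ_p)$ as the space of alternating $i$-linear forms on $V_pA=\Lambda\otimes(\bQ_p(1)\oplus\bQ_p)$. The pullback of $f$ along the projection to $\Lambda\otimes\bQ_p(1)$ is a $\Gamma'$-invariant class $x\in H^i(A_C,\bZ_p(i))^G$. It is a $\bZ_p$-linear combination of products of pullbacks of $\tau$. Hence $x_\dR$ is a translation invariant, so closed, $i$-form on $A$ over $\cO_K$. This form is $\Gamma'$-invariant, so condition \ref{t2} holds. The formula
\[
\lambda(w):=d^{-i}\cdot w\bigl(a(de_1)\otimes p^{-r}\eps,\,\dots,\,a(de_i)\otimes p^{-r}\eps\bigr)\cdot\eps^{\otimes-i}
\]
defines a $G$-equivariant map $H^i(A_C,\bQ_p)\to\bQ_p(-i)$ with $\lambda(x)=1/(i!\,p^{ri})$.

For condition \ref{t1}, it suffices by \S\ref{GS} to show that $\lambda$ is integral on the image of $H^i_{\Gamma'}(A_C,\bZ_p)$. The translations act freely on $A_C$. The quotient $A'$ is an abelian variety with $T_pA'=\Lambda\otimes(p^{-r}\bZ_p(1)\oplus\bZ_p)$, so
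\[
H^i_{\Gamma'}(A_C,\bZ_p)=H^i_\Gamma(A',\bZ_p)=H^i_{\mathrm{cont}}(T_pA'\rtimes\Gamma,\bZ_p).
\]
We pull back a class $w$ of this group along the homomorphism
\[
\bZ^i\to T_pA'\rtimes\Gamma,\qquad y\mapsto(a(y)\otimes p^{-r}\eps,\ y\bmod d)
\]
and get an element of $H^i(\bZ^i,\bZ_p)=\bZ_p$. Its restriction to the subgroup $d\bZ^i$ of index $d^i$ is divisible by $d^i$. This subgroup maps into $T_pA'$, so the restriction is the value of $w$ on the vectors $a(de_s)\otimes p^{-r}\eps$. Thus $\lambda(w)$ is integral.
\end{proof}

\begin{cor}\label{exact}
Let $k$ be algebraically closed and $K=K_0(\mu_{p^r})$ with $r\ge1$. The maximum of $\delta^i(\cX)$ over the proper, smooth $\cX$ is $v(i!)+ri$. The maximum over the proper, semistable $\cX$ exceeds this by at most $i/e$.
\end{cor}

\begin{proof}
Here $v(\mathfrak d_K)=r-\frac1{p-1}$, so $\alpha=r$, and we combine Theorems \ref{bound} and \ref{sharp}.
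\end{proof}

\begin{rem}\label{no-functor}
Suppose that $\lambda(x)\notin\bZ_p$ in Lemma \ref{test}. We compose $\lambda\circ j^*$ with the inclusion of the direct summand $\bZ_p(-i)\subset H^i(E^i_C,\bZ_p)$ given by $\tau^{\otimes i}$. The result is a $G$-equivariant map of \'etale lattices whose de Rham realization does not carry $\Hb^i_\dR(\cX)$ into $\Hb^i_\dR(E^i)$. Hence no lattice in $D_\dR(T)$ that is functorial in $T$ agrees with $\Hb^i_\dR$ for both $\cX$ and $E^i$.
\end{rem}

\section{The optimality of the range}\label{sec-range}

Theorem \ref{sharp} gives no counterexample in degrees $i<p$ unless $\zeta_p\in K$. In this section, we construct one whenever $ei=p-1$ and deduce \eqref{ann-5} in Theorem \ref{range}. The main step is Proposition \ref{functional}, which produces a Galois equivariant functional whose reduction modulo $p$ is computed at ramified fixed points. We continue to assume that $k$ is algebraically closed.

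\begin{lemma}\label{lift}
Let $T$ be a lattice in a crystalline representation with weights in $[0,h]$, where $eh<p-1$. Every $G$-equivariant map $T\to\bF_p(-h)$ lifts to a $G$-equivariant map $T\to\bZ_p(-h)$.
\end{lemma}

\begin{proof}
The lattice $T':=T^\vee(-h)$ also has weights in $[0,h]$, and we need $T'^G\to(T'/p)^G$ to be surjective. Let $G_\infty\subset G$ be the stabilizer of $\pi^\flat$. By \cite[0.1, 2.1.14, 2.1.15]{Kis}, we have $T'^G=T'^{G_\infty}$, and the \'etale $\varphi$-module of $T'|_{G_\infty}$ comes from a finite free $\varphi$-module $\fM$ over $\fS$ for which $F(u)^h$ kills the cokernel of $\varphi^*\fM\to\fM$. In particular, for $\overline\fM:=\fM/p$,
\[
(T'/p)^{G_\infty}=\overline\fM[\tfrac1u]^{\varphi=1}\qquad\text{and}\qquad\fM^{\varphi=1}\subset T'^{G_\infty}.
\]
Suppose that $u^{-s}m$ is fixed by $\varphi$, where $m\in\overline\fM\setminus u\overline\fM$ and $s\ge1$. Then $\varphi(m)=u^{s(p-1)}m$. On the other hand, $u^{eh}$ kills the cokernel of the injection $\varphi^*\overline\fM\to\overline\fM$, so $\varphi(m)\notin u^{eh+1}\overline\fM$. This contradicts $eh<p-1$, so $(T'/p)^{G_\infty}=\overline\fM{}^{\varphi=1}$.

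The map $\varphi-1$ is bijective on $u\overline\fM$ and, since $k$ is algebraically closed, it is surjective on $\overline\fM/u$. Hence it is surjective on $\overline\fM$, and successive approximation lifts every element of $\overline\fM{}^{\varphi=1}$ to $\fM^{\varphi=1}$.
\end{proof}

\begin{pp}[The abelian scheme $A$]\label{A}
Up to and including Proposition \ref{even}, we assume that
\[
en=p-1\qquad\text{for an integer }n\ge2.
\]
Then $p$ is odd, $K\subset K_0(\zeta_p)$, and $[K(\zeta_p):K]=n$. We fix a $G$-orbit $Z\subset\mu_p(C)\setminus\{1\}$. It is a torsor under the subgroup of order $n$ of $\bF_p^\times$.

Let $\Gamma:=\bZ/p\bZ$ act on $\bZ^p$ with a generator $\sigma$ shifting the coordinates, let $\Lambda$ be the quotient of $\bZ^p$ by the diagonal, and set $A:=E\otimes\Lambda=E^p/E$. We identify the fixed scheme $A^\Gamma$ with $E[p]=\mu_p\times\bZ/p\bZ$ by
\[
y\mapsto\widetilde y:=(0,y,2y,\dots,(p-1)y).
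\]
In particular, $Z\subset A^\Gamma(C)$. The kernel $A_0$ of the sum map $E^p\to E$ contains every $\widetilde y$, and the kernel of $A_0\to A$ is the diagonal $E[p]$. Thus
\[
\widetilde A:=A_0/(\bZ/p\bZ)\longrightarrow A
\]
is a $\Gamma$-equivariant $\mu_p$-torsor. Since $\sigma\widetilde y=\widetilde y+(y,\dots,y)$, the element $\sigma$ acts on its fiber over a fixed point $y$ by the $\mu_p$-component of $y$.
\end{pp}

\begin{prop}\label{Y}
There is a $\Gamma$-stable closed subscheme $Y\subset A$ that is smooth of relative dimension $n-1$ over $\cO_K$, is cut out by $p-n$ sections of an ample line bundle, and satisfies $Z\subset Y(C)$.
\end{prop}

\begin{proof}
For $y\in\mu_p(C)$, let $\ell_y\subset C^p$ be the $\Gamma$-eigenline spanned by $(1,y,\dots,y^{p-1})$. The subspace $\bigoplus_{y\in Z}\ell_y$ is defined over $K$. Let $V$ be its intersection with $\cO_K^p$, and set $U:=\cO_K^p/V$, which is free of rank $p-n$. The nonzero $\Gamma$-submodule $V/\pi\subset k^p$ has a nonzero invariant vector, so it contains $(1,\dots,1)$.

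We first construct $Y$ formally near the fixed points. The formal group of $E$ is $\widehat\bG_m$, so the completion of $A$ at $0\in A(k)$ is equivariantly identified with the completion of $\bP^{p-1}_{\cO_K}$ at the $k$-point $[1:\dots:1]$. One of the two generating characters $x\mapsto x^{\pm1}$ of $\mu_p$ turns $\widetilde A$ into an equivariant torsion line bundle $\cN$ on $A$ that corresponds to $\cO(1)$ on this completion. The tautological section of $\cO(1)\otimes\cO_K^p$ projects to an invariant section of $\cO(1)\otimes U$, which vanishes transversally along the linear subspace $\bP(V)$. Thus $\cN\otimes U$ has an invariant formal section at $0$ that is transversal to the zero section. The other fixed points in $A(k)$ are the reductions of the $y\in\bZ/p\bZ$. Translation by such a $\widetilde y$ is an equivariant automorphism of $\widetilde A\to A$, so there are such formal sections at these points as well.

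To globalize, let $q\colon A\to A/\Gamma$ be the quotient, fix a very ample $\cO(1)$ on $A/\Gamma$, and set $\cF:=(q_*(\cN\otimes U))^\Gamma$. Let $\cJ$ be the ideal of the images of the $p$ fixed points in $A(k)$. The completed stalks of $\cF$ at these images consist of the invariant formal sections. For large $m$, we may therefore choose an $s_0\in H^0(\cF(m))$ that, in local trivializations of $\cO(m)$, agrees with the formal sections above modulo $\cJ^2$. Every element of $s_0+H^0(\cJ^2\cF(m))$ is then an invariant section of $\cN\otimes q^*\cO(m)\otimes U$ that is transversal to zero at the fixed points of $A_k$.

At all the other points of $A_k$, the map $q$ is \'etale, $q^*\cF=\cN\otimes U$, and, for large $m$, the sections of $\cJ^2\cF(m)$ generate the first order jets. At each such point, the failure of transversality is a condition of codimension $\dim A_k+1$. Hence a general section $s$ in our family is transversal to zero on all of $A_k$, and its zero scheme $Y$ is smooth of relative dimension $(p-1)-(p-n)$.

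Finally, for $y\in Z$, the value $s(y)$ lies in a space isomorphic to $\Hom_\Gamma(\ell_y,U\otimes C)$. This space is zero by the choice of $V$, so $y\in Y(C)$.
\end{proof}

\begin{pp}[Equivariant cohomology of $A$]\label{LH}
Let $t\in H^1_\Gamma(A_C,T_pA)$ be the tautological class, normalized to vanish at the origin. We regard $H^s(A_C,\bZ_p)$ as the module of alternating forms on $T_pA$, so it pairs with $t^s$. For $s<p$, the restriction of this pairing to $A_C$ is multiplication by the unit $s!$. Thus, for a $\Gamma$-variety $B$ over $C$, a $\bZ_p[\Gamma]$-lattice $R$, and $h<p$, the Leray--Hirsch argument gives an isomorphism
\begin{equation}\label{LH-eq}
\bigoplus_{s\le h}H^{h-s}_\Gamma(B,R\otimes H^s(A_C,\bZ_p))\xrightarrow{\ \sim\ }H^h_\Gamma(B\times A_C,R),\qquad(w_s)\mapsto\sum_sw_s\cup t^s.
\end{equation}

For a fixed point $y$, we write $\rho_y$ for the restriction to the cohomology of $\Gamma$. Since $(V_pA)^\Gamma=0$, the connecting map $A^\Gamma(C)\to H^1(\Gamma,T_pA)=H^1(\Gamma,\Lambda)\otimes T_pE$ is an isomorphism, and it computes $\rho_y(t)$. Hence, for a suitable generator $\iota$ of $H^1(\Gamma,\Lambda)\cong\bF_p$,
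\begin{equation}\label{rho-t}
\rho_y(t)=\iota\otimes y\qquad\text{for }y\in E[p](C).
\end{equation}

From now on, we set
\[
R:=\bZ_p\ \text{ if $n$ is odd},\qquad R:=\Lambda^\vee\otimes\bZ_p\ \text{ if $n$ is even}.
\]
In both cases, $H^{n-1}(\Gamma,R)$ has order $p$, and we identify it with $\bF_p$. The module $\Lambda$ is isomorphic to the augmentation ideal of $\bZ[\Gamma]$, so cup product with $\iota$ is the dimension shifting isomorphism on Tate cohomology. In particular, there is an equivariant map $f\colon\Lambda^{\otimes(n-1)}\to R$ with $f_*(\iota^{n-1})=1$. We let $t_0\in H^1_\Gamma(A_C,\Lambda\otimes\bZ_p(1))$ be the first component of $t$, and we set
\[
b:=f_*(t_0^{n-1})\in H^{n-1}_\Gamma(A_C,R(n-1))^G.
\]
By \S\ref{E}, both $t_{0,\,\dR}$ and $b_\dR$ are translation invariant forms on $A$ over $\cO_K$. They take values in $\Lambda$ and $R$, respectively, and are $\Gamma$-invariant. We also write $b$ for its restriction to $Y$.
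\end{pp}

\begin{prop}\label{functional}
There is a $G$-equivariant map $\lambda_0\colon H^{n-1}_\Gamma(Y_C,R)\to\bZ_p(1-n)$ such that
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{f1} $\lambda_0(b)\in\bZ_p^\times$, and
\item\label{f2} $\lambda_0(w)$ is divisible by $p$ whenever $\rho_y(w)=0$ for all $y\in Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the $G$-equivariant map
\[
\overline\lambda\colon H^{n-1}_\Gamma(Y_C,R)\to\bF_p(1-n),\qquad w\mapsto\sum_{y\in Z}\rho_y(w)\cdot y^{\otimes(1-n)}.
\]
By \eqref{rho-t}, we have $\rho_y(b)=y^{\otimes(n-1)}$, so $\overline\lambda(b)=n\ne0$. It therefore suffices to lift $\overline\lambda$. The quotient of its source by torsion is a lattice in $(H^{n-1}(Y_C,\bQ_p)\otimes R)^\Gamma$, which is crystalline with weights in $[0,n-1]$. Since $e(n-1)<p-1$, Lemma \ref{lift} reduces us to showing that $\overline\lambda$ kills torsion.

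The smooth variety $(A\setminus Y)_C$ of dimension $p-1$ is a union of $p-n$ affine opens. By Artin vanishing and Poincar\'e duality, its compactly supported $\bF_p$-cohomology vanishes in degrees $<n$. Hence $H^s(A_C,Y_C;\bZ_p)$ vanishes for $s<n$ and is torsion free for $s=n$, and the same follows for $H^s_\Gamma(A_C,Y_C;R)$. Consequently, every torsion class $w$ comes from a torsion class of $H^{n-1}_\Gamma(A_C,R)$.

We decompose the latter by \eqref{LH-eq} with $B$ a point. The component with $s=n-1$ lies in a torsion free module, so it vanishes. Thus
\[
\rho_y(w)=\sum_{s\le n-2}w_s\cup(\iota\otimes y)^s.
\]
The $s$-th term is homogeneous of degree $s$ in $y$. Its contribution to $\overline\lambda(w)$ is therefore a multiple of $\sum_{m\in\bF_p,\ m^n=1}m^{s+1-n}$, which is zero for $0\le s\le n-2$.
\end{proof}

In the next two proofs, we define $\lambda$ on equivariant cohomology. We extend it to all of $H^n(\cW_C,\bQ_p)$ by first projecting onto the $\Gamma$-invariants.

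\begin{prop}\label{odd}
If $n$ is odd, then there are data as in Lemma \ref{test} with $i=n$ and $v(\lambda(x))=-1$ for which $\cX$ is smooth and projective.
\end{prop}

\begin{proof}
Let $g\colon\cW\to Y$ be the $\Gamma$-equivariant $E$-torsor obtained by pushing out $\widetilde A|_Y$ along $\mu_p\subset E$. It has a $\Gamma$-invariant map to $E/\mu_p$ and is finite over $Y\times(E/\mu_p)$, so it is smooth and projective of relative dimension $n$. We set $\cX:=\cW_\Gamma$.

The class $\tau'$ descends to $E/\mu_p$ with $\bZ_p$-coefficients, and $\tau$ does with $\bQ_p$-coefficients. We use the same letters for the resulting equivariant classes on $\cW_C$. Using the trace $g_*\colon H^{n+1}_\Gamma(\cW_C,\bZ_p)\to H^{n-1}_\Gamma(Y_C,\bZ_p)(-1)$, we set
\[
x:=g^*b\cup\tau\qquad\text{and}\qquad\lambda(w):=\tfrac1p\,\lambda_0(g_*(w\cup\tau')).
\]
Since $g_*(\tau\cup\tau')$ is a unit, Proposition \ref{functional}\,\ref{f1} gives $v(\lambda(x))=-1$.

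The class $x_\dR$ is a form of top degree on $\cW_K$. Under $\Omega^n_{\cW}\cong g^*\Omega^{n-1}_Y\otimes\Omega^1_{\cW/Y}$, it is $b_\dR\otimes\tau_\dR$, so it is integral. It is also closed and $\Gamma$-invariant, so condition \ref{t2} holds.

For $y\in Z$, the group $\Gamma$ acts on the fiber $\cW_y$ by a nonzero translation (see \S\ref{A}). Hence $H^{n+1}_\Gamma(\cW_y,\bZ_p)=H^{n+1}(\cW_y/\Gamma,\bZ_p)$, and this group vanishes because $\cW_y/\Gamma$ is a curve. The trace commutes with base change, so $\rho_y(g_*(w\cup\tau'))=0$ for every $w\in H^n_\Gamma(\cW_C,\bZ_p)$. Condition \ref{t1} now follows from Proposition \ref{functional}\,\ref{f2}.
\end{proof}

\begin{prop}\label{even}
If $n$ is even, then there are data as in Lemma \ref{test} with $i=n$ and $v(\lambda(x))=-1$.
\end{prop}

\begin{proof}
Let $\Gamma$ act diagonally on $\cW:=Y\times A$. The shear $\phi(y,a):=(y,a+y)$ commutes with $\Gamma$, so it acts on $\cW_\Gamma$. Let $\cT$ be the standard semistable formal model of the rigid analytic $\bG_m$, whose special fiber is an infinite chain of projective lines. We set
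\[
\cX:=(\cW_\Gamma\times\cT)/\bZ,\qquad\text{where $1\in\bZ$ acts by }(\phi,\pi^3).
\]
This is a Zariski locally trivial bundle with fiber $\cW_\Gamma$ over a semistable model of a Tate curve, so it is proper and semistable. The point $1\in\bG_m$ gives a map $j_1\colon\cW_\Gamma\to\cX$, and we let $j$ be its composite with $\cW\to\cW_\Gamma$.

For $w\in H^n_\Gamma(\cW_C,\bZ_p)$, let $(w_s)$ be the components given by \eqref{LH-eq} with $B=Y_C$ and trivial coefficients. We have $H^1(A_C,\bZ_p)=R(-1)\oplus R$, and we let $w_1'\in H^{n-1}_\Gamma(Y_C,R)(-1)$ be the first component of $w_1$. We set
\[
x:=\mathrm{pr}_1^*b\cup\mathrm{pr}_2^*t_0\qquad\text{and}\qquad\lambda(w):=\tfrac1p\,\lambda_0(w_1'),
\]
where the cup product pairs $R$ with $\Lambda$. Then $\lambda(x)=\lambda_0(b)/p$ has valuation $-1$.

The form $x_\dR=\mathrm{pr}_1^*b_\dR\wedge\mathrm{pr}_2^*t_{0,\,\dR}$ is integral, closed, and $\Gamma$-invariant. Since $t_{0,\,\dR}$ is translation invariant,
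\[
\phi^*x_\dR-x_\dR=\mathrm{pr}_1^*(b_\dR\wedge t_{0,\,\dR}|_Y).
\]
The right side is zero because $Y$ has relative dimension $n-1$. Hence $x_\dR$ descends to a $\phi$-invariant closed form on $\cW_\Gamma$, and so to a closed form on $\cX$. This is condition \ref{t2}.

For condition \ref{t1}, note that $j_1$ and $j_1\circ\phi$ are the restrictions of $\cW_\Gamma\times\cT\to\cX$ to the fibers over two points of $\bG_m$. By \cite[3.7.2]{Hub}, the higher direct images of each $\bZ/p^m\bZ$ under $(\cW_\Gamma)_C\times\bG_m\to\bG_m$ are constant sheaves on the connected analytic $\bG_m$. Thus the two maps induce the same pullback on $H^n(X_C,\bZ_p)$. By the naturality of $\kappa$, it then suffices to show that $\lambda(w)$ is integral for each $\phi$-invariant $w\in H^n_\Gamma(\cW_C,\bZ_p)$.

Fix such a $w$ and a $y\in Z$. The $\Gamma$-fixed points $(y,my)$ with $m\in\bF_p$ are permuted transitively by $\phi$. Therefore
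\[
\rho_{(y,\,my)}(w)=\sum_{s\le n}m^s\cdot\rho_y(w_s)\cup(\iota\otimes y)^s\ \in\ H^n(\Gamma,\bZ_p)\cong\bF_p
\]
does not depend on $m$. It is a polynomial in $m$ of degree at most $n<p$, so its linear coefficient $\rho_y(w_1')\cup(\iota\otimes y)$ vanishes. The map $\cup\,\iota\colon H^{n-1}(\Gamma,R)\to H^n(\Gamma,\bZ_p)$ is bijective: both groups have order $p$, and the map is the composite of a dimension shifting isomorphism with the map induced by the evaluation $R\otimes\Lambda\to\bZ_p$, which splits because $\Lambda$ has rank $p-1$. Hence $\rho_y(w_1')=0$, and Proposition \ref{functional}\,\ref{f2} shows that $\lambda(w)$ is integral.
\end{proof}

We now drop the assumption of \S\ref{A}. For large $e$, the construction of \cite{Ray} and \cite[\S2]{BMS} suffices.

\begin{prop}\label{large}
If $e\ge p-1$ and $i\ge1$, then there is a smooth, projective $\cO_K$-scheme $\cX$ with $\delta^i(\cX)>0$.
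\end{prop}

\begin{proof}
Since $\pi^{p-1}\mid p$, the scheme $\mathcal G:=\Spec(\cO_K[x]/(x^p-\pi^{p-1}x))$ has the structure of a commutative group scheme \cite{TO}. Its generic fiber is constant and its special fiber is connected. By \cite[3.1.1]{BBM}, it embeds into a projective abelian scheme $A$, which we may take to be of relative dimension at least $i$. Let $\Gamma:=\mathcal G(\cO_K)$ act on $A$ by translations, and set $A':=A/\mathcal G$ and $\cX:=A_\Gamma$.

We have $H^i_\Gamma(A_C,\bZ_p)=H^i(A'_C,\bZ_p)$, so \S\ref{GS} and \cite[8.7]{CK} give
\[
j^*L^i_\dR(X)\subset L^i_\dR(A'_K)=H^i_\dR(A'/\cO_K),\qquad\text{whereas}\qquad j^*\Hb^i_\dR(\cX)\supset H^0(A,\Omega^i).
\]
The intersection of $H^i_\dR(A'/\cO_K)$ with $\mathrm{Fil}^i$ is $H^0(A',\Omega^i)$. This is a proper submodule of $H^0(A,\Omega^i)$ because $A\to A'$ is not \'etale. Hence $\Hb^i_\dR(\cX)\not\subset L^i_\dR(X)$.
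\end{proof}

\begin{thm}\label{range}
Suppose that $k$ is algebraically closed.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{r1} For every $i\ge(p-1)/\gcd(e,p-1)$, there is a proper, semistable formal $\cO_K$-scheme $\cX$ with $\Hb^i_\dR(\cX)\ne L^i_\dR(X)$.
\item\label{r2} If $e\mid p-1$ or $e\ge p-1$, then $\Hb^i_\dR(\cX)=L^i_\dR(X)$ holds for all proper, semistable formal $\cO_K$-schemes $\cX$ if and only if $ei<p-1$.
\end{enumerate}
\end{thm}

\begin{proof}
For \ref{r1}, set $e_0:=\gcd(e,p-1)$ and $n:=(p-1)/e_0$. If $n=1$, then Proposition \ref{large} applies. Otherwise, Proposition \ref{odd} or \ref{even} applies over the unique extension of $K_0$ of degree $e_0$, which is contained in $K$. The conditions of Lemma \ref{test} are preserved by base change to $\cO_K$, so the case $i=n$ follows.

To pass from degree $i$ to degree $i+1$, we replace $\cW\to\cX$ by its product with $E$. We replace $x$ by $x\otimes\tau$, and $\lambda$ by the K\"unneth projection to $H^i(\cW_C,\bQ_p)\otimes H^1(E_C,\bQ_p)$ followed by the tensor product of $\lambda$ with the projection $H^1(E_C,\bZ_p)\to\bZ_p(-1)$. This preserves both conditions and the value $\lambda(x)$.

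Part \ref{r2} follows from \ref{r1}, Proposition \ref{large}, and Theorem \ref{small}.
\end{proof}

The following cases are not settled by our constructions.

\begin{question}
Does Theorem \ref{range}\,\ref{r2} hold for every $e$? For odd $p$, is there a smooth, projective $W(k)$-scheme $\cX$ with $\Hb^{p-1}_\dR(\cX)\ne L^{p-1}_\dR(X)$?
\end{question}

\end{document}
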